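# Lorentz contraction, time dilation and mass defect of moving atoms in cutoff QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely many charges of spin 0 or 1/2, coupled to the quantized radiation field, at fixed total momentum $P$ and with an ultraviolet cutoff. For relativistic kinetic energy and every $P$ we prove that the fiber Hamiltonian $H(P)$, with the self-energies subtracted and on the scale $\alpha^2$ of binding energies, converges in norm resolvent sense as $\alpha\to0$. The limit is $1/\gamma$ times the Lorentz transform of the Hamiltonian at rest. Hence binding energy contributes to the mass according to Einstein's formula, and the internal motion is slowed down by the factor $\gamma$. A neutral atom has a ground state at any prescribed momentum once $\alpha$ is small, and to leading order this state is the Lorentz contracted Schrödinger ground state. For nonrelativistic kinetic energy we determine the limit at all speeds below that of light. It violates the relativity principle. In that model, with Fermi statistics, even the energy inequality $E(0)\le E(P)$ can fail at arbitrarily small $\alpha$.

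## 1 Introduction

Consider $N$ particles with masses $m_j$, total mass $M$, and charges $ez_j$. We use Gaussian units with $\hbar=c=1$, so that $\alpha=e^2$. If only Coulomb forces act, the Hamiltonian at total momentum $P$ is, after a rescaling of lengths,
$$
\frac{P^2}{2M}+\alpha^2h_0,\qquad h_0=\sum_j\frac{q_j^2}{2m_j}+\sum_{i<j}\frac{z_iz_j}{|y_i-y_j|}. \tag{1.1}
$$
Here $y_j,q_j$ are positions and momenta relative to the center of mass. Since $h_0$ does not contain $P$, a Schrödinger atom has the same shape and the same spectrum at every speed.

A real atom of velocity $v$ is flattened by the factor $\gamma=(1-v^2)^{-1/2}$, its frequencies are lowered by the same factor, and its mass is reduced by its binding energy. Following Lorentz, Bell [4] argued that such effects should be derivable from the forces which hold the atom together. We give a derivation for the Pauli–Fierz Hamiltonian, whose low energy states describe atoms dressed with photons. The kinetic energy is either relativistic, as in [17], or nonrelativistic, as in [16]. Neither Hamiltonian has a boost symmetry.

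Loss, Miyao, and Spohn [16] proved that $H(P)$ has a ground state at any coupling, assuming a binding condition and the energy inequality $E(0)\le E(P)$ for $E(P)=\inf\operatorname{spec}H(P)$. They established this inequality for spinless particles with Bose or Boltzmann statistics. Their explicit range $|P|<\sqrt{2m_{\rm n}E_{\rm bin}}$, with $m_{\rm n}$ the nuclear mass, corresponds to speeds of order $\alpha$. Small momenta are also treated in [1]. The papers [6, 7] concern simplified models in which the atomic Hamiltonian is kept fixed while the coupling to the field is made small. For relativistic kinetic energy there are results on a single charge [14, 17] and on hydrogen with a static nucleus [15]. Expansions of the binding energy in $\alpha$, for example [3, 10, 11], concern atoms at rest.

Closest to our subject is the work of Järvinen [13], see also [12]. He obtained the contraction and the energy of a moving two-body atom by a formal evaluation of the Bethe–Salpeter equation. We know of no earlier proof of these effects in a model of QED. Our results are the following.

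*(i) Relativity.* For relativistic kinetic energy, the low energy part of $H(P)$ is asymptotically the Lorentz transform of that of $H(0)$. This holds for all $P$ and for all atoms, ions, and molecules, with spin and statistics. Contraction, time dilation, and mass defect follow.

*(ii) Stability.* A neutral system which is bound in the limit has a ground state for small $\alpha$. Neither an infrared cutoff nor the energy inequality is needed.

*(iii) Nonrelativistic kinetic energy.* Here the limit is an anisotropic Schrödinger operator, which is not a Lorentz transform of $h_0$. For hydrogen it gives $8/3$ times Einstein's mass defect.

*(iv) Energy inequality.* Whether the inequality survives Fermi statistics is left open in [16]. We show that it fails for certain lithium-like ions at arbitrarily small $\alpha$.

There are two difficulties in (i). At nonzero velocity the exchange of transverse photons is as strong as the Coulomb force, and the corresponding coupling is infrared singular. Moreover, the self-energies are of order $\alpha$, much larger than the effect to be computed, and they are not covariant. They must be shown to be additive up to $o(\alpha^2)$.

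Our theorems are asymptotic. How small $\alpha$ must be depends on $P$ and on the ultraviolet cutoff. In particular we do not address the Cherenkov problem of [16], which concerns large $P$ at fixed $\alpha$.

Section 2 contains the definitions and theorems. In Section 3 we pass to the comoving frame, and in Section 4 we remove the self-energies. Ground states are constructed in Section 5. Section 6 deals with the energy inequality.

## 2 Definitions and main results

### 2.1 Definition of the Hamiltonian

Let $Y=\{y\in\mathbb R^{3N}:\sum m_jy_j=0\}$. We regard functions on $Y$ as translation invariant functions on $\mathbb R^{3N}$ and set $q_j=-i\nabla_j$, so that $\sum q_j=0$. Each particle has spin 0 or 1/2. The space $\mathcal H_{\rm at}$ consists of the square integrable spinors on $Y$ with the prescribed statistics for identical particles. The Hilbert space is $\mathcal H=\mathcal H_{\rm at}\otimes\mathcal F$, where $\mathcal F$ is the photon Fock space.

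We write $\Omega$ for the vacuum, $P_\Omega$ for the vacuum projection, and $H_{\rm f},P_{\rm f},N_{\rm f}$ for photon energy, momentum, and number. The variable $k$ includes the polarization index. With real transverse polarization vectors $\mathsf e(k)$ and a fixed cutoff $0<\kappa<\infty$, put
$$
G(k)=\frac{1_{|k|\le\kappa}\,\mathsf e(k)}{2\pi|k|^{1/2}},\qquad b_j(k)=\mathrm e^{ik\cdot y_j}a(k),\qquad A_j=\int G\,(b_j+b_j^*)\,dk,
$$
$$
p_j(P)=q_j+\frac{m_j}{M}(P-P_{\rm f}),\qquad \Pi_j(P)=p_j(P)-ez_jA_j .
$$
These operators act on $\mathcal C=\bigcap_n\operatorname{dom}\big((\sum q_j^2+H_{\rm f})^n\big)$.

For a triple $g$ of operators let $\hat g=\sigma_j\cdot g$ if particle $j$ has spin 1/2. If it has spin 0, let $\hat g$ be $g$ regarded as a column, and set $\sigma_j=0$. Using the closure of $\hat\Pi_j$, define $X_j=\hat\Pi_j^*\hat\Pi_j+m_j^2$. The semi-relativistic and nonrelativistic kinetic energies are
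$$
T_j=X_j^{1/2}\quad\text{(SR)},\qquad\qquad T_j=(X_j-m_j^2)/2m_j\quad\text{(NR)}.
$$
The Hamiltonian at total momentum $P$ is
$$
H(P)=\sum_jT_j+\alpha V_0+H_{\rm f},\qquad V_0=\sum_{i<j}\frac{z_iz_j}{|y_i-y_j|}. \tag{2.1}
$$
For small $\alpha$ it is self-adjoint on the domain of the uncoupled operator, see Lemma 3.1. In case (NR) it is the fiber Hamiltonian of [16] in center of mass coordinates.

Let $E_j(P)$ be the ground state energy of particle $j$ alone, coupled to the field. The lowest energy of the separated dressed particles is
$$
E_{\rm free}(P)=\inf\Big\{\sum_jE_j(P_j):\sum_jP_j=P\Big\}.
$$

### 2.2 Main results

In case (SR) let $P$ be arbitrary and $v=P/\sqrt{P^2+M^2}$. In case (NR) let $|P|<M$ and $v=P/M$. Let $L$ be the linear map of $\mathbb R^3$ which multiplies the component along $v$ by $\gamma$ and fixes the orthogonal components. Put $\mathsf S=\gamma^{-1}L^{-2}$ for (SR) and $\mathsf S=1$ for (NR). Define
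$$
h_v=\sum_j\frac{q_j\cdot\mathsf Sq_j}{2m_j}+V_v,\qquad V_v=\frac1\gamma\sum_{i<j}\frac{z_iz_j}{|L(y_i-y_j)|},\qquad H_v=H_{\rm f}-v\cdot P_{\rm f},
$$
and $\mathcal E_v=\inf\operatorname{spec}h_v$.

We need two unitaries. With $\omega_v(k)=|k|-v\cdot k$ and $\tau=e^8$, the first is
$$
U=\exp\Big(e\sum_jz_j\int u\,(b_j^*-b_j)\,dk\Big),\qquad u=1_{|k|\ge\tau}\,\frac{v\cdot G}{\omega_v}. \tag{2.2}
$$
It commutes with the positions. Since $\|u\|^2\le C|\log\alpha|$,
$$
\|(U^{\pm1}-1)P_\Omega\|\le C(\alpha|\log\alpha|)^{1/2}. \tag{2.3}
$$
The second, $\mathcal S$, changes the units. On $\mathcal F$ it is the dilation with $\mathcal S^*H_v\mathcal S=\alpha^2H_v$. On $\mathcal H_{\rm at}$ it is
$$
(\mathcal S\phi)(y)=\alpha^{3(N-1)/2}\,\mathrm e^{i\alpha\sum\beta_j\cdot y_j}\,\phi(\alpha y).
$$
The vectors $\beta_j$ are determined in Section 4.3 and do not depend on $\alpha$. They describe how the self-energies change the distribution of $P$ among the particles.

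**Theorem 2.1.** *Let $\mathcal U=U\mathcal S$. In both cases (SR) and (NR) there are constants $\zeta,C$ such that, for all sufficiently small $\alpha$,*
$$
\Big\|\Big(\mathcal U^*\,\frac{H(P)-E_{\rm free}(P)}{\alpha^2}\,\mathcal U+\zeta\Big)^{-1}-\big(h_v+H_v+\zeta\big)^{-1}\Big\|\le C\alpha^{1/5},
$$
*and both inverted operators are bounded below by 1. In particular,*
$$
E(P)=E_{\rm free}(P)+\alpha^2\mathcal E_v+O(\alpha^{11/5}).
$$

**Theorem 2.2.** *Assume that $\sum z_j=0$ and that $\mathcal E_v$ is a discrete eigenvalue of $h_v$, with eigenprojection $\mathsf P_v$. Then $H(P)$ has a ground state for all sufficiently small $\alpha$. Every normalized ground state $\Psi$ satisfies*
$$
\langle\Psi,N_{\rm f}\Psi\rangle\le C\alpha|\log\alpha|,\qquad \|\Psi-\mathcal S\,\mathsf P_vP_\Omega\,\mathcal S^*\Psi\|\le C\alpha^{1/10}. \tag{2.4}
$$

We now introduce the unitary Lorentz transformation $\mathcal B$. On $\mathcal H_{\rm at}$ it is
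$$
(\mathcal B\phi)(y)=\gamma^{(N-1)/2}\phi(Ly_1,\dots,Ly_N).
$$
On $\mathcal F$ it is induced by the boost $k\mapsto k'$ of photon momenta, for which $|k'|=\gamma\omega_v(k)$.

**Theorem 2.3 (relativity).** *In case (SR), for every $P\in\mathbb R^3$, the limit operator in Theorem 2.1 is*
$$
h_v+H_v=\gamma^{-1}\,\mathcal B\,(h_0+H_{\rm f})\,\mathcal B^*. \tag{2.5}
$$
*Moreover the following assertions hold.*

(i) *(Mass defect.)*
$$
E(P)-E_{\rm free}(P)=\sqrt{P^2+(M+\alpha^2\mathcal E_0)^2}-\sqrt{P^2+M^2}+O(\alpha^{11/5}).
$$

(ii) *(Time dilation.) For each $\phi\in\mathcal H_{\rm at}$, uniformly for bounded $t$,*
$$
\lim_{\alpha\to0}\big\|\mathrm e^{-it(H(P)-E_{\rm free}(P))/\alpha^2}(\mathcal{SB}\phi\otimes\Omega)-(\mathcal{SB}\,\mathrm e^{-ith_0/\gamma}\phi)\otimes\Omega\big\|=0 .
$$

(iii) *(Contraction.) Let the system be neutral and let $\mathcal E_0$ be a discrete eigenvalue of $h_0$. Then $H(P)$ has a ground state for small $\alpha$. Every normalized ground state equals $\mathcal{SB}\phi\otimes\Omega+O(\alpha^{1/10})$ for some ground state $\phi$ of $h_0$.*

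By Zhislin's theorem [18], the hypothesis of (iii) holds for every neutral atom.

*Proof.* The identity (2.5) is a change of variables. It gives $\mathcal E_v=\mathcal E_0/\gamma$, and (i) follows from Theorem 2.1 by expanding the square root. Resolvent convergence implies strong convergence of the unitary groups, locally uniformly in $t$. Together with (2.3) this gives (ii). Assertion (iii) is Theorem 2.2. $\Box$

**Remark 2.4.** Consider hydrogen in case (NR). The spherical average of $V_v$ is $(1-\frac23v^2+O(v^4))V_0$. First order perturbation theory gives $\mathcal E_v=(1-\frac43v^2+O(v^4))\mathcal E_0$, whereas $\mathcal E_0/\gamma=(1-\frac12v^2+O(v^4))\mathcal E_0$. Thus the mass defect is too large by the factor $8/3$. Since $V_v\le\gamma^{-2}V_0<0$, Theorem 2.2 applies to hydrogen for all $|P|<M$.

For ions an infrared cutoff $\sigma>0$ is imposed in [16], that is, $G(k)=0$ for $|k|<\sigma$. We do the same in the last theorem.

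**Theorem 2.5.** *Consider case (NR) with a spinless nucleus of charge $Ze$ and three electrons of mass 1, with spin 1/2 and Fermi statistics. For each sufficiently large $Z$ there are $0<\sigma_0<\kappa_0$ with the following property. If $\alpha$ is sufficiently small and $\sigma=\alpha\sigma_0$, $\kappa=\alpha\kappa_0$, then for some nuclear mass in $[Z,2Z]$*
$$
E(P)<E(0)\qquad\text{for all sufficiently small }P\ne0 .
$$

## 3 The comoving frame

In Sections 3 and 4 we ignore the statistics until the last step, and we allow $N=1$. We fix $P$, hence $v$, and study $H(P+Q)$. All constants are independent of $e$ and of $Q\in\mathbb R^3$.

Let $\varepsilon_j(p)$ be $\sqrt{p^2+m_j^2}$, resp. $p^2/2m_j$, and let $\bar p_j=m_jP/M$. Then $\nabla\varepsilon_j(\bar p_j)=v$. Set
$$
\xi_j=p_j(P+Q)-\bar p_j,\qquad t_j(\xi)=\varepsilon_j(\bar p_j+\xi)-\varepsilon_j(\bar p_j)-v\cdot\xi,
$$
$$
K=H(P+Q)-v\cdot Q-\sum_j\varepsilon_j(\bar p_j),\qquad K_0=\sum_jt_j(\xi_j)+H_v .
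$$
For $e=0$ we have $K=K_0$. Furthermore $H_v\ge(1-|v|)H_{\rm f}$ and
$$
c\min(\xi^2,|\xi|)\le t_j(\xi)\le C\xi^2,\qquad t_j(\xi)=\frac{\xi\cdot\mathsf S\xi}{2m_j}+O(|\xi|^3).
$$
The basic commutation relations are
$$
[\xi_i,b_j(k)]=\delta_{ij}\,k\,b_j(k),\qquad [b_i(k),b_j^*(k')]=\delta(k-k')\,\mathrm e^{ik\cdot(y_i-y_j)}. \tag{3.1}
$$
Hardy's inequality reads
$$
\||y_i-y_j|^{-1}\Psi\|\le2\|\xi_j\Psi\|,\qquad i\ne j. \tag{3.2}
$$

We often argue by *domination*. In the momentum representation of particles and photons, an integral operator is estimated by replacing its kernel with a positive majorant and $\Psi$ with its pointwise modulus. This leaves $\|\xi_j\Psi\|$ and $\|H_{\rm f}\Psi\|$ unchanged. For example, (3.2) holds up to a constant for every pair potential with Fourier transform $O(|k|^{-2})$.

For a vector potential $\mathcal A$, let $X_j[\mathcal A]$ and $T_j[\mathcal A]$ be formed with $\Pi_j=p_j-\mathcal A$, and put
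$$
W_j[\mathcal A]=T_j[\mathcal A]-\varepsilon_j(p_j)+v\cdot\mathcal A .
$$
Then
$$
K=\sum_j\big(t_j(\xi_j)+W_j[ez_jA_j]\big)+\Big(H_v-e\sum_jz_j\,v\cdot A_j\Big)+e^2V_0. \tag{3.3}
$$
The $j$-th term of the first sum equals $T_j-v\cdot\Pi_j$ plus a constant.

The operator $U$ is a Gross transformation [9, 10] which completes the square in the second bracket. From (3.1),
$$
U^*a(k)U=a(k)+eu(k)\sum_iz_i\mathrm e^{-ik\cdot y_i},\qquad U^*\Pi_jU=p_j-\mathcal A_j,
$$
where
$$
\mathcal A_j=ez_j\int(G+ku)(b_j+b_j^*)\,dk+e^2z_j\sum_iz_i\int(2Gu+ku^2)\cos\big(k\cdot(y_j-y_i)\big)\,dk. \tag{3.4}
$$
Uniformly in $\tau$, we have $|G+ku|\le C|k|^{-1/2}$ and $|2Gu+ku^2|\le C|k|^{-2}$. Since $u$ is bounded with compact support, $U\mathcal C=\mathcal C$. With $W_j=W_j[\mathcal A_j]$ we obtain on $\mathcal C$
$$
U^*KU=\tilde K+\sum_j\lambda_j',\qquad \tilde K=K_0+\sum_jW_j+e^2\tilde V+I_\tau. \tag{3.5}
$$
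Here $\lambda_j'=-e^2z_j^2\int\omega_vu^2\,dk$, and $I_\tau$ is the part of $-e\sum z_jv\cdot A_j$ with $|k|<\tau$. By the choice of $\tau$,
$$
\|I_\tau\Psi\|\le Ce^5\|(H_{\rm f}+1)^{1/2}\Psi\|. \tag{3.6}
$$
After summing over polarizations and symmetrizing in $k$, the potential is
$$
\tilde V=\sum_{i<j}\frac{z_iz_j}{2\pi^2}\int\mathrm e^{ik\cdot(y_i-y_j)}\Big[\frac1{k^2}-1_{\tau\le|k|\le\kappa}\,\frac{v^2-(v\cdot k)^2/k^2}{k^2-(v\cdot k)^2}\Big]d^3k. \tag{3.7}
$$
For $\tau\le|k|\le\kappa$ the square bracket equals $(1-v^2)/(k^2-(v\cdot k)^2)$, which is the Fourier kernel of $V_v$.

**Lemma 3.1.** *The operators $K-K_0$ and $\tilde K-K_0$ map $\Psi\in\mathcal C$ to vectors of norm at most $Ce\|(K_0+1)\Psi\|$. Hence, for small $e$, $K$ and $\tilde K$ are self-adjoint on $\operatorname{dom}K_0$ with core $\mathcal C$, and $\tilde K\ge(1-Ce)K_0-Ce$.*

*Proof.* We follow [17, Section 2.3]. The potentials and the terms linear in the field are bounded by (3.2) and the usual $H_{\rm f}$ bounds. Let $\Upsilon=X_j[\mathcal A]-X_j[0]$ for $\mathcal A=ez_jA_j$ or $\mathcal A=\mathcal A_j$. Moving $p_j$ to the right gives
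$$
\|\Upsilon\Psi\|\le Ce\|(H_{\rm f}+1)^{1/2}(1+|p_j|)\Psi\|+Ce^2\|(H_{\rm f}+1)\Psi\|.
$$
This settles (NR). For (SR) put $R=(X_j[\mathcal A]+s)^{-1}$ and $R_0=(X_j[0]+s)^{-1}$. Then
$$
T_j[\mathcal A]-\varepsilon_j(p_j)=\frac1\pi\int_0^\infty s^{1/2}R\,\Upsilon R_0\,ds. \tag{3.8}
$$
We have $\|R\|\le C(1+s)^{-1}$ and $\|\Upsilon R_0\Psi\|\le Ce(1+s)^{-3/4}\|(K_0+1)\Psi\|$, so the integral converges and obeys the claimed bound. The remaining assertions follow from the Kato–Rellich theorem and interpolation. $\Box$

## 4 Proof of Theorem 2.1

In Sections 4.1 and 4.2 the symbols $\lesssim$ and $O(\cdot)$, when applied to operators and vectors, allow for a power of $|\log e|$. We put $\eta=e^{2/5}=\alpha^{1/5}$ and
$$
\|\Phi\|_*^2=\langle\Phi,(\min(K_0,1)+e^4)\Phi\rangle .
$$
A vector is called *tame* if it lies in a spectral subspace $\{K_0\le C\}$. Constants may depend on this $C$.

### 4.1 Monomials

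Let $\mu(k)=1_{|k|\le\kappa}\big(|k|^{-1/2}+1_{|k|\ge\tau}|k|^{-1}\big)$. Then $\int\mu^2\le C$ and $\int\mu^2/|k|\le C|\log e|$. A *monomial* with $n+n'$ *legs* and $r$ *lines* is an operator
$$
\mathsf M=\int\prod_{a=1}^nb^*_{i_a}(k_a)\prod_{c=1}^r\mathrm e^{il_c\cdot(y_{j_c}-y_{j_c'})}\prod_{a=1}^{n'}b_{i_a'}(k_a')\;w(\xi;k,k',l)\,dk\,dk'\,dl,\qquad j_c\ne j_c'.
$$
The kernel $w$ takes values in the spin matrices. For bounded $\xi=(\xi_1,\dots,\xi_N)$ it is required to satisfy
$$
|w|\le C\prod\mu(k_a)\prod\mu(k_a')\prod1_{|l_c|\le\kappa}|l_c|^{-2}.
$$
A monomial without legs and lines is a function of $\xi$ and is called *trivial*.

Monomials map tame vectors to tame vectors. By (3.1) and Wick's theorem, their products and adjoints are finite sums of monomials. Indeed, a contraction of $b_i$ with $b_j^*$ yields a convergent integral if $i=j$, and a line if $i\neq j$.

**Lemma 4.1.** *Let $\mathsf M$ be a monomial, $\psi$ tame, and $\Phi$ arbitrary.*

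(i) $\|\mathsf M\psi\|\lesssim\|\psi\|$. *If $n'+r\ge1$, then $\|\mathsf M\psi\|\lesssim\|K_0^{1/2}\psi\|$.*

(ii) *If $\mathsf M$ is nontrivial, then $e^2|\langle\Phi,\mathsf M\psi\rangle|\lesssim\|\Phi\|_*\|\psi\|_*$.*

(iii) *If $n+n'\ge2$, then $|\langle\psi,\mathsf M\psi\rangle|\lesssim\|\psi\|\,\|K_0\psi\|$.*

*Proof.* By domination we may assume that $\mathsf M$ is a normal ordered product of operators $b_j(\mu)=\int\mu\,b_j\,dk$, their adjoints, and bounded functions $\int_{|l|\le\kappa}|l|^{-2}\mathrm e^{il\cdot(y_i-y_j)}dl$. These functions commute with the other factors and satisfy (3.2) up to a constant. Now (i) and (iii) follow from
$$
\|b_j(\mu)\psi\|\lesssim\|H_{\rm f}^{1/2}\psi\|,\qquad \|b_i(\mu)b_j(\mu)\psi\|\lesssim\|H_{\rm f}\psi\|.
$$
In (ii) we may take $\Phi$ tame, since $\mathsf M\psi$ is tame. Apply (i) to $\mathsf M$ or to $\mathsf M^*$ and use $e^2\|\cdot\|\le\|\cdot\|_*$. $\Box$

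**Lemma 4.2.** *On tame vectors $W_j=\sum_{n=1}^4e^nW_{j,n}+O(e^5)$, where each $W_{j,n}$ is a sum of monomials with the following properties.*

(i) *The monomials without lines involve only $b_j,b_j^*,\xi_j,\sigma_j$, and are the same as for particle $j$ alone. Their kernels, together with all $\xi$-derivatives, are bounded by a factor $C|k|^{-1/2}$ for each leg. Their number of legs has the parity of $n$.*

(ii) *The kernels of $W_{j,1}$ are bounded by $C|k|^{-1/2}(|\xi_j|+|k|)$. A monomial of $W_{j,2}$ with a line has no legs, and its kernel is bounded by $C|l|^{-2}(|\xi_j|+|\xi_j'|)$. Here $\xi_j,\xi_j'$ are the incoming and outgoing momenta.*

*Proof.* By (3.4), $\Upsilon$ is a polynomial in $e$ without constant term, whose coefficients are sums of monomials. In case (SR) insert into (3.8) the identity
$$
R\Upsilon R_0=\sum_{n=1}^4(-1)^{n-1}R_0(\Upsilon R_0)^n+R(\Upsilon R_0)^5 .
$$
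Every term has at least two resolvents, so the integrals converge. This gives the expansion and (i).

Let $g$ be the kernel of $\mathcal A$ between particle momenta $p$ and $p'$. The part of $W_j[\mathcal A]$ linear in $\mathcal A$ has the kernel
$$
v\cdot g-\frac{(p+p')\cdot g+i\sigma_j\cdot((p'-p)\wedge g)}{\varepsilon_j(p)+\varepsilon_j(p')},
$$
where the denominator is to be replaced by $2m_j$ in case (NR). This vanishes for $p=p'=\bar p_j$, which proves (ii). $\Box$

### 4.2 Dressing

Let $w_1(\xi_j;k)$ be the kernel of $b_j^*$ in $W_{j,1}$, and put
$$
D_{j,1}=-\int\frac{w_1(0;k)}{t_j(-k)+\omega_v(k)}\,b_j^*(k)\,dk .
$$
Let $w_2(\xi_j;k,k')$ be the kernel of $b_j^*b_j^*$ in $W_{j,2}+W_{j,1}D_{j,1}$, and put
$$
D_{j,2}=-\int_{|k|,|k'|\ge\tau}\frac{w_2(0;k,k')}{t_j(-k-k')+\omega_v(k)+\omega_v(k')}\,b_j^*(k)b_j^*(k')\,dk\,dk' .
$$
These are monomials, with kernels bounded by $C|k|^{-1/2}$ and $C\mu(k)\mu(k')$. The operators $D_j=1+eD_{j,1}+e^2D_{j,2}$ commute with each other and with the positions. Also, $D_j$ commutes with $\xi_i$ for $i\ne j$.

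Set $D=\prod_jD_j$ and $\Delta_j=[K_0,D_j]+W_jD_j$. Commuting a monomial of $W_j$ through $D_i$, $i\neq j$, produces only terms with lines. Hence, on tame vectors,
$$
\Delta:=[K_0,D]+\sum_jW_jD=\sum_j\Big(\prod_{i\ne j}D_i\Big)\Delta_j+(\text{monomials with lines})+O(e^5). \tag{4.1}
$$
Write $\Delta=\sum_{n=1}^4e^n\Delta^{(n)}+O(e^5)$. We have
$$
[K_0,b_j^*(k)]=b_j^*(k)\big(t_j(\xi_j-k)-t_j(\xi_j)+\omega_v(k)\big).
$$
The definition of $D_j$ therefore has two consequences.

(D.1) The creation kernels of $\Delta^{(1)}$ are bounded by $C|k|^{-1/2}|\xi|$, and its annihilation kernels by $C|k|^{-1/2}(|\xi|+|k|)$.

(D.2) The kernels of $b_i^*b_j^*$ in $\Delta^{(2)}$ are bounded by $C\mu(k)\mu(k')|\xi|$, except for the part of $w_2$ with $\min(|k|,|k'|)<\tau$. That part is $O(\tau^{1/2})=O(e^4)$ on tame vectors.

Let $\rho=C_1e$ with a large constant $C_1$, and let $\chi$ be the spectral projection for $\{K_0\le\rho\}$.

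**Proposition 4.3.** *There are real numbers $\lambda_j=O(e^2)$ and $e$-independent vectors $c_j$, which do not depend on $Q$ or on the particles $i\neq j$, such that the following holds. Put*
$$
f_j(\xi)=\frac{\xi\cdot\mathsf S\xi}{2m_j}+e^2c_j\cdot\xi,\qquad K_{\rm ren}=\tilde K-\sum_j\lambda_j,\qquad K_{\rm eff}=\sum_jf_j\Big(q_j+\frac{m_j}MQ\Big)+e^2V_v+H_v .
$$
*Then for small $e$, for $\psi=\chi\psi$, and for $\Xi=(1-\chi)\Xi\in\operatorname{dom}K_0$,*

(a) $|\langle D\psi,K_{\rm ren}D\psi\rangle-\langle\psi,K_{\rm eff}\psi\rangle|\le\eta\|\psi\|_*^2$,

(b) $|\langle\Xi,K_{\rm ren}D\psi\rangle|\le\eta\|\Xi\|_*\|\psi\|_*$,

(c) $\langle\Xi,K_{\rm ren}\Xi\rangle\ge\frac12\|\Xi\|_*^2$.

*Proof.* Let $\lambda=\sum\lambda_j$. Assertions (b) and (c) use only $\lambda=O(e^2)$. Assertion (c) follows from Lemma 3.1 if $C_1$ is large. By (3.6),
$$
K_{\rm ren}D\psi=D(K_0+e^2\tilde V)\psi+(\Delta-\lambda D)\psi+O(e^5)\|\psi\|. \tag{4.2}
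$$

*Proof of (b).* We have $\|\Xi\|\le\rho^{-1/2}\|\Xi\|_*$. So any term in (4.2) of norm $\lesssim e\|\psi\|_*$ contributes $\lesssim e^{1/2}\|\Xi\|_*\|\psi\|_*$. This applies to $(D-1)K_0\psi$, to $e^2D\tilde V\psi$, and to the remainders $O(e^5)$. By Lemma 4.1 (i), (D.1), and (D.2), it also applies to all nontrivial monomials of $e\Delta^{(1)}+e^2\Delta^{(2)}$.

The other nontrivial monomials of $\Delta-\lambda D$ carry a factor $O(e^3)$ and are covered by Lemma 4.1 (ii). Finally, $K_0$ and the trivial monomials commute with $\chi$ and do not contribute.

*Proof of (a).* We take the inner product of (4.2) with $D\psi$. A term is called negligible if it is $\lesssim e^{1/2}\|\psi\|_*^2$. Note that $e^2\|\psi\|\|K_0\psi\|$ and $e^5\|\psi\|^2$ are negligible.

*Step 1: the first term of (4.2).* Between two factors $\chi$ every leg has $|k|\le C\rho$, and
$$
\|b_j(1_{|k|\le C\rho}|k|^{-1/2})\psi\|\le C\rho^{1/2}\|H_{\rm f}^{1/2}\psi\|. \tag{4.3}
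$$
Thus $\|\chi(D^*D-1)\chi\|\lesssim e\rho+e^2\lesssim e^2$, and $\langle\psi,(D^*D-1)K_0\psi\rangle$ is negligible. So is $e^2\langle(D^*D-1)\psi,\tilde V\psi\rangle$, which is $\lesssim e^3\|\psi\|\|\psi\|_*$.

Momentum transfers within the range of $\chi$ are at most $C\rho^{1/2}<\kappa$. Hence (3.7) gives $\|\chi(\tilde V-V_v)\chi\|\le C\tau$. Up to negligible terms, the first term therefore contributes $\langle\psi,(K_0+e^2V_v)\psi\rangle$.

*Step 2: the nontrivial monomials of $D^*\Delta-\lambda D^*D$.* Those of order $e^3$ or higher are negligible by Lemma 4.1 (ii). The term of order $e$ is $e\Delta^{(1)}$. By (D.1) and (4.3) it contributes at most
$$
Ce\rho^{1/2}\|\psi\|_*\big(\|\psi\|_*+\rho\|\psi\|\big)\le Ce^{1/2}\|\psi\|_*^2 .
$$

A nontrivial monomial of order $e^2$ has either two legs or one line. The first kind is negligible by Lemma 4.1 (iii). A line either comes from $W_{j,2}$ or arises from a contraction of two first order kernels. In the latter case its kernel is bounded by $C|l|^{-1}$. Since $|l|\le|\xi_j|+|\xi_j'|$, the bound $C|l|^{-2}(|\xi_j|+|\xi_j'|)$ holds in both cases. Domination and (3.2) bound the contribution by $Ce^2\|\psi\|_*^2$.

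*Step 3: the trivial monomials.* Let $\nu_j$ be the trivial part of $D_j^*D_j$, and let $\Sigma_j(\xi_j)$ be that of $D_j^*\Delta_j$ through order $e^4$. By Lemma 4.2 (i), they are the same as for particle $j$ alone. Moreover,
$$
\nu_j=1+O(e^2),\qquad \Sigma_j=e^2\Sigma_{j,2}+e^4\Sigma_{j,4},
$$
with coefficients that are smooth, locally uniformly in $\xi_j$ and uniformly in $\tau$. Every contraction between different particles creates a line. So by (4.1) the trivial part of $D^*\Delta-\lambda D^*D$ is
$$
\sum_j\big(\Sigma_j(\xi_j)-\lambda_j\nu_j\big)\prod_{i\ne j}\nu_i+O(e^5). \tag{4.4}
$$

The spin matrices $\nu_j$ and $\Sigma_j$ are real scalars. Indeed, order by order, $\nu_j$ and $\Sigma_j+\nu_jt_j$ are the vacuum expectations of $D_j^*D_j$ and $D_j^*(K_0+W_j)D_j$ for particle $j$ alone. Hence they are Hermitian. Since $G$ and $u$ are real, all kernels lie in the real algebra generated by the products $\sigma_{j,a}\sigma_{j,b}$. This algebra is spanned by $1$ and the $i\sigma_{j,a}$, and its Hermitian elements are scalars. (This is Kramers degeneracy, as in [17].)

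Define $\lambda_j=\Sigma_j(0)/\nu_j$, and let $c_j$ be $\nabla\Sigma_{j,2}(0)$ evaluated at $\tau=0$. The integrands in $\Sigma_{j,2}$ and their $\xi$-derivatives are bounded by $C|k|^{-2}$, so setting $\tau=0$ causes an error $O(\tau)$. Now (4.4) equals
$$
e^2\sum_jc_j\cdot\xi_j+O(e^2\xi^2+e^4|\xi|+e^5),
$$
and the error is negligible.

Finally, on the range of $\chi$ we have $|\xi|\le C\rho^{1/2}$ and $|P_{\rm f}|\le CK_0$. There
$$
\big|t_j(\xi_j)+e^2c_j\cdot\xi_j-f_j(q_j+m_jQ/M)\big|\le C\rho^{1/2}K_0 .
$$
This proves (a). $\Box$

### 4.3 Convergence of resolvents

**Proposition 4.4.** *For each sufficiently large $\zeta$ and small $e$, the operators $K_{\rm ren}+\zeta e^4$ and $K_{\rm eff}+\zeta e^4$ are bounded below by $e^4$. Uniformly in $Q$,*
$$
\|(K_{\rm ren}+\zeta e^4)^{-1}-(K_{\rm eff}+\zeta e^4)^{-1}\|\le C\eta\,e^{-4}.
$$

*Proof.* By Hardy's inequality,
$$
K_{\rm eff}\ge c\Big(\sum_j(q_j+m_jQ/M)^2+H_{\rm f}\Big)-Ce^4 .
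$$
Hence $\langle\Phi,(K_{\rm eff}+\zeta e^4)\Phi\rangle\ge c\|\Phi\|_*^2$ for large $\zeta$. Let $B=\chi(K_{\rm eff}+\zeta e^4)\chi$, regarded as an operator on the range of $\chi$.

Since $\|(D-1)\chi\|\le\eta$, the operator $\chi D\chi$ is invertible on that range. Thus every $\Psi\in\operatorname{dom}K_0$ can be written as $\Psi=D\psi+\Xi$ with $\psi,\Xi$ as in Proposition 4.3. Moreover $\|\Psi\|^2=(1+O(\eta))(\|\psi\|^2+\|\Xi\|^2)$. From (a), (b), and (c),
$$
\langle\Psi,(K_{\rm ren}+\zeta e^4)\Psi\rangle\ge(1-C\eta)\langle\psi,B\psi\rangle+c\rho\|\Xi\|^2 .
$$
If $\Xi=0$, the left side is at most $(1+C\eta)\langle\psi,B\psi\rangle$. We insert both bounds into the variational formula
$$
\langle\Phi,A^{-1}\Phi\rangle=\sup_\Psi\big\{2\operatorname{Re}\langle\Phi,\Psi\rangle-\langle\Psi,A\Psi\rangle\big\},\qquad A=K_{\rm ren}+\zeta e^4 .
$$
As $\|B^{-1}\|\le Ce^{-4}$, the result is
$$
\|A^{-1}-B^{-1}\chi\|\le C\eta e^{-4}+C\rho^{-1}.
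$$

The same argument applies to $A=K_{\rm eff}+\zeta e^4$, with $D=1$. Here the only term not commuting with $\chi$ is $e^2V_v$, and it satisfies (b). The triangle inequality gives the resolvent bound. Increasing $\zeta$ by 1 gives the lower bounds. $\Box$

*Proof of Theorem 2.1.* Put $\Lambda_j=\varepsilon_j(\bar p_j)+\lambda_j'+\lambda_j$. First apply Proposition 4.4 to particle $j$ alone, at momentum $\bar p_j+Q$. The bottom of the spectrum of $K_{\rm eff}$ is then $f_j(Q)$, and that of $K_{\rm ren}$ is
$$
F_j(Q)=E_j(\bar p_j+Q)-v\cdot Q-\Lambda_j .
$$
Both functions are at least $-\zeta e^4$. Comparing the norms of the two resolvents, we see that they differ by $O(\eta e^4)$ wherever one of them is $O(e^4)$.

Let $f_{\min}$ be the minimum of $\sum f_j(Q_j)$ under the constraint $\sum Q_j=0$. It is attained at a unique point $Q_j=\alpha\beta_j$, with $\beta_j$ independent of $\alpha$. This defines the $\beta_j$. Evaluating both sums at this point and at near minimizers of $\sum F_j(Q_j)$, we get
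$$
E_{\rm free}(P)=\sum_j\Lambda_j+f_{\min}+O(\eta e^4).
$$

Now take all $N$ particles and $Q=0$. By (3.5),
$$
U^*(H(P)-E_{\rm free}(P))U=K_{\rm ren}-f_{\min}+O(\eta e^4),
$$
where the error is a number. Completing the square, with $\sum q_j=0$, gives
$$
K_{\rm eff}-f_{\min}=\alpha^2\,\mathcal S(h_v+H_v)\mathcal S^* .
$$
Proposition 4.4 yields the resolvent estimate. Identical particles have equal $\beta_j$. So all operators in the estimate commute with their permutations, and it restricts to $\mathcal H$. The formula for $E(P)$ follows by comparing the norms of the resolvents on $\mathcal H$. $\Box$

## 5 Existence of the ground state

We prove Theorem 2.2 through a photon number bound, in the manner of [2, 8, 16]. It is applied to approximate ground states, so no existence theorem for massive photons is needed.

### 5.1 Energy estimates

If $A\ge1$ and $a=\inf\operatorname{spec}A$, then $A-a\ge a^{-1}-A^{-1}$. Theorem 2.1 and the gap of $h_v$ therefore give
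$$
H(P)-E(P)\ge\alpha^2\big[c\,(1-\mathcal U\mathsf P_v\mathcal U^*)-C\eta\big]. \tag{5.1}
$$
For $0\le\delta\le1$ let $H^\delta(P)=H(P)+\delta N_{\rm f}$, with lowest energy $E^\delta(P)$. Since $\operatorname{dom}N_{\rm f}$ contains a core for $H(P)$, we have $E^\delta(P)\to E(P)$ as $\delta\to0$. We only use $\delta$ so small that $E^\delta(P)\le E(P)+\eta\alpha^2$.

The projection $\mathsf P_v$ has finite rank on $\mathcal H_{\rm at}$, and $U$ commutes with $y$. So (5.1) implies the binding condition: for a suitable $C_2$,
$$
\langle\Phi,(H^\delta(P)-E^\delta(P))\Phi\rangle\ge c\alpha^2\|\Phi\|^2\qquad\text{if }\Phi=0\text{ for }|y|<C_2/\alpha. \tag{5.2}
$$

**Lemma 5.1.** *For all $k$,*
$$
\mathcal D(k):=H^\delta(P-k)-E^\delta(P)+|k|+\delta\ge c(|k|+\delta).
$$

*Proof.* It suffices to show
$$
E^\delta(P-k)\ge E^\delta(P)-v\cdot k-C\alpha|k|. \tag{5.3}
$$
The lower bound on $K_{\rm ren}$ at $Q=-k$, together with Theorem 2.1, gives $E(P-k)\ge E(P)-v\cdot k-C\alpha^2$. This proves (5.3) for $|k|\ge\alpha$.

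For smaller $k$ we use concavity, as in [16, Section 4]. Write $k=sk_1$ with $|k_1|=\alpha$ and $0\le s\le1$. As forms,
$$
(1-s)X_j(P)+sX_j(P-k_1)\le X_j(P-k)+s\alpha^2 .
$$
The square root is operator concave and monotone. Hence, in both models,
$$
H^\delta(P-k)\ge(1-s)H^\delta(P)+sH^\delta(P-k_1)-Cs\alpha^2 .
$$
Now apply (5.3) for $k_1$. $\Box$

### 5.2 A commutator formula

Formulas of the following type appear in [15, 17]. Fix $j$ and $|k|\le\kappa$, and let a prime denote evaluation at $P-k$ in place of $P$. Put $R=(X_j+s)^{-1}$ and $\|\phi\|_1=\|(K_0+1)\phi\|$, with $Q=0$.

Let $B$ be bounded and commute with the spins. Suppose that $B$ and $B^*$ preserve $\mathcal C$ and that $g=\Pi_j'B-B\Pi_j$ is bounded. Then, as a form,
$$
\langle\phi,(X_j'B-BX_j)\psi\rangle=\mathsf x[g](\phi,\psi):=\langle\hat\Pi_j'\phi,\hat g\psi\rangle+\langle\widehat{g^*}\phi,\hat\Pi_j\psi\rangle .
$$
Consequently
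$$
\langle T_j'\phi,B\psi\rangle-\langle\phi,BT_j\psi\rangle=J_j[g](\phi,\psi), \tag{5.4}
$$
where $J_j[g]=\mathsf x[g]/2m_j$ in case (NR), and
$$
J_j[g](\phi,\psi)=\frac1\pi\int_0^\infty s^{1/2}\,\mathsf x[g](R'\phi,R\psi)\,ds
$$
in case (SR). The form $J_j[g]$ is defined for every bounded $g$ and is linear in $g$. It satisfies
$$
|J_j[g](\phi,\psi)|\le C\|g\|\,\|\phi\|_1\|\psi\|_1. \tag{5.5}
$$

We also need a localized bound. Fix a smooth function $0\le\vartheta\le1$ with $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. For $\ell\ge1$ put $\vartheta_\ell=\vartheta(|y|/\ell)$. Let $\|\psi\|_1\le C$ and $d=\|\vartheta_\ell\psi\|+1/\ell$. If $g$ is a function of $y$ supported in $|y|\ge\ell$, then
$$
|J_j[g](\phi,\psi)|\le C\|g\|\,\|\phi\|_1\,d^{1/2}. \tag{5.6}
$$
To see this in case (SR), note that $\|[\vartheta_\ell,R]\|\le C\ell^{-1}(1+s)^{-3/2}$. Hence $\|\vartheta_\ell R\psi\|\le Cd(1+s)^{-1}$. Integration by parts gives
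$$
\|\vartheta_\ell\hat\Pi_jR\psi\|^2\le\|\vartheta_\ell R\psi\|\,\|X_jR\psi\|+C\ell^{-1}\|R\psi\|\,\|\hat\Pi_jR\psi\|\le Cd(1+s)^{-3/2}.
$$
Also $\|R'\phi\|+\|\hat\Pi_j'R'\phi\|\le C(1+s)^{-1}\|\phi\|_1$. Integration over $s$ yields (5.6). In case (NR) the same integration by parts applies with $R$ omitted.

### 5.3 A photon number bound

**Proposition 5.2.** *Let $\Psi$ be a normalized ground state of $H(P)$. Alternatively, let $\delta>0$ and let $\Psi$ be a unit vector in the spectral subspace $\{H^\delta(P)\le E^\delta(P)+\epsilon\}$, with $\epsilon$ sufficiently small depending on $\alpha$ and $\delta$. Then $\langle\Psi,N_{\rm f}\Psi\rangle\le C\alpha|\log\alpha|$, with $C$ independent of $\delta$.*

*Proof.* In the first case set $\delta=\epsilon=0$. Let $\Theta=(H^\delta(P)-E^\delta(P))\Psi$. Then $\|\Theta\|\le\epsilon$ and $\|\Psi\|_1\le C$. For $\delta>0$ we also have $\|N_{\rm f}^{1/2}\Theta\|^2\le C\epsilon^2/\delta$.

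Apply (5.4) and (5.5) with $k=0$ and $B=\vartheta_\ell$, and use (5.2). This gives
$$
\|\vartheta_\ell\Psi\|^2\le C\alpha^{-2}(\epsilon+1/\ell) \tag{5.7}
$$
for $\ell\ge2C_2/\alpha$. For $1\le\ell\le2C_2/\alpha$ the bound is trivial.

Since $\Pi_j'a(k)-a(k)\Pi_j=ez_jG(k)\mathrm e^{-ik\cdot y_j}$, we have for a.e. $k$ the pull-through formula
$$
\langle\mathcal D(k)\phi,a(k)\Psi\rangle=\langle\phi,a(k)\Theta\rangle+\sum_jJ_j[ez_jG(k)\mathrm e^{-ik\cdot y_j}](\phi,\Psi). \tag{5.8}
$$
To justify it, restrict $k$ to a compact set not containing 0 and take the direct integral of the primed operators. The derivation of (5.4) applies to the bounded maps $B_n=a(\cdot)(1+H_{\rm f}/n)^{-1}$ from $\mathcal H$ to $L^2(dk;\mathcal H)$. The additional term in $g$ is a multiple of
$$
n^{-1}a(\cdot)(1+H_{\rm f}/n)^{-1}[H_{\rm f},A_j](1+H_{\rm f}/n)^{-1}.
$$
It is bounded uniformly in $n$ and tends to zero strongly. So (5.8) follows as $n\to\infty$.

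For $|k|\le\kappa$, Lemmas 3.1 and 5.1 give $\|\phi\|_1\le C(|k|+\delta)^{-1}\|\mathcal D(k)\phi\|$. For $|k|>\kappa$ the sum in (5.8) vanishes. Therefore
$$
\|a(k)\Psi\|\le C(|k|+\delta)^{-1}\big(\|a(k)\Theta\|+e|G(k)|\big). \tag{5.9}
$$

For $|k|\le\min(1,\kappa)$ we improve on this by a gauge transformation, as in [2, 8]. Let $\ell=|k|^{-1/2}$ and
$$
F=e\,(1-\vartheta_{2\ell})\,G(k)\cdot\sum_iz_iy_i .
$$
Then $|F|\le Ce|G(k)|\ell$. By neutrality, $\nabla_jF=ez_jG(k)$ for $|y|\le\ell$. Apply (5.4) with $B=iF$ and subtract the result from (5.8):
$$
\langle\mathcal D(k)\phi,(a(k)-iF)\Psi\rangle=\langle\phi,(a(k)-iF)\Theta\rangle-(|k|+\delta)\langle\phi,iF\Psi\rangle+\sum_jJ_j[g_j](\phi,\Psi),
$$
$$
g_j=ez_jG(k)\mathrm e^{-ik\cdot y_j}-\nabla_jF+i\frac{m_j}MkF .
$$
We have $|g_j|\le Ce|G(k)||k|^{1/2}$ for $|y|\le\ell$, and $|g_j|\le Ce|G(k)|$ everywhere. We estimate the inner part by (5.5), and the outer part by (5.6) and (5.7). Together with (5.9) this gives
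$$
\|a(k)\Psi\|\le Ce\,1_{|k|\le\kappa}\,|k|^{-3/2}\min\{1,\alpha^{-1/2}|k|^{1/8}\}+r_\epsilon(k).
$$
Here $r_0=0$, and for fixed $\alpha,\delta>0$ the norm of $r_\epsilon$ in $L^2(dk)$ tends to zero with $\epsilon$. The square of the first term has integral at most $C\alpha|\log\alpha|$. $\Box$

*Proof of Theorem 2.2.* Let $\Psi$ be as in Proposition 5.2, with $\epsilon\le\eta\alpha^2$. By the number bound and (2.3), both $\Psi$ and $U^*\Psi$ lie within $C(\alpha|\log\alpha|)^{1/2}$ of $P_\Omega\Psi$. By (5.1),
$$
\|(1-\mathcal S\mathsf P_v\mathcal S^*)U^*\Psi\|^2\le C\eta .
$$
Thus $\Psi$ satisfies (2.4). In particular every normalized ground state does.

Now choose such vectors $\Psi_n$ with $\delta_n,\epsilon_n\downarrow0$. They form a minimizing sequence for $H(P)$, and a subsequence has a weak limit. The projection $\mathcal S\mathsf P_vP_\Omega\mathcal S^*$ has finite rank, so (2.4) shows that the limit is nonzero. By weak lower semicontinuity of the form of $H(P)-E(P)$, it is a ground state. $\Box$

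## 6 Fermi statistics and the energy inequality

We prove Theorem 2.5. The nucleus has label 0 and mass $m_0=Z/\theta$, where $\theta\in[\frac12,1]$. The electrons have labels $1,2,3$. We tune $\theta$ so that ground states of both parities occur, and show that a superposition of them has nonzero velocity.

### 6.1 A level crossing

In the coordinates $x_j=Z(y_j-y_0)$, with momenta $\mathsf p_j=q_j/Z$,
$$
Z^{-2}h_0=\sum_{j=1}^3\Big(\frac{\mathsf p_j^2}2-\frac1{|x_j|}\Big)+\frac1Z\Big[\sum_{1\le i<j\le3}\frac1{|x_i-x_j|}+\frac\theta2\Big(\sum_{j=1}^3\mathsf p_j\Big)^2\Big].
$$
By the Pauli principle, the ground state space at $Z=\infty$ consists of the even doublet $1s^22s$ and the odd sextet $1s^22p$. Both are irreducible under orbital and spin rotations. Hence for large $Z$ they give rise to two eigenvalues $\mathcal E_+$ and $\mathcal E_-$ of $h_0$, separated from the rest of the spectrum.

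The standard hydrogenic direct and exchange integrals are $17/81$ and $16/729$ for $(1s,2s)$, and $59/243$ and $112/6561$ for $(1s,2p)$. The term $\sum\mathsf p_j^2$ has the same mean in both configurations. The term $\sum_{i<j}\mathsf p_i\cdot\mathsf p_j$ has mean zero in the even one, and mean $-|\langle1s,\mathsf p\,2p\rangle|^2=-512/6561$ in the odd one. Therefore
$$
\mathcal E_--\mathcal E_+=Z\,\frac{464-512\,\theta}{6561}+O(1). \tag{6.1}
$$
For large $Z$ this is positive at $\theta=\frac12$ and negative at $\theta=1$.

From now on $G$ is cut off to $\sigma_0\le|k|\le\kappa_0$. Define
$$
\mathsf j(k)=\sum_{j=0}^3\frac{z_j}{m_j}\mathrm e^{-ik\cdot y_j}\Big(G\cdot q_j-\frac i2\sigma_j\cdot(k\wedge G)\Big),\qquad \mathsf w=\sum_{i=0}^3z_i\int\frac{G(k)}{|k|}\mathrm e^{ik\cdot y_i}\mathsf j(k)\,dk+\text{h.c.},
$$
where the nucleus has no spin term.

**Lemma 6.1.** *For large $Z$ one can choose $\sigma_0,\kappa_0$ such that the following holds at every $\theta$ with $\mathcal E_+=\mathcal E_-$. For each odd ground state $\phi_-$ of $h_0$ there is an even ground state $\phi_+$ with $\langle\phi_+,\mathsf w\phi_-\rangle\ne0$.*

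*Proof.* The terms of $\mathsf w$ with $i=j$ are multiples of $q_j=im_j[h_0,y_j]$. They have no matrix elements between states of equal energy.

For $i\ne j$ the matrix elements are absolutely convergent integrals even without cutoffs, by domination and Hardy's inequality. The normalized eigenvectors range over a compact subset of $H^1$ as $\theta$ varies, so the convergence is uniform. It thus suffices to prove a uniform lower bound for these terms with $\sigma_0=0$ and $\kappa_0=\infty$.

In that case the spin terms add up to a multiple of $\sum_{j\ge1}\sigma_j\wedge\nabla_jV_0$. This is again a commutator with $h_0$ and drops out. What remains is
$$
\sum_{i\ne j}\frac{z_iz_j}{m_j}\,\frac{q_j+n_{ij}(n_{ij}\cdot q_j)}{2|y_i-y_j|}=-Z^3\sum_{j=1}^3\frac{\mathsf p_j+n_{0j}(n_{0j}\cdot\mathsf p_j)}{2|x_j|}+O(Z^2),
$$
in the sense of matrix elements. Here $n_{ij}$ is the unit vector along $y_j-y_i$.

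The leading term is a one-body operator. Take its third component between the orbitals $(2-r)\mathrm e^{-r/2}$ and $r\cos\varphi\;\mathrm e^{-r/2}$, where $\varphi$ is the polar angle. After the angular integration one obtains a nonzero multiple of
$$
\int_0^\infty r(2-r)(4-r)\,\mathrm e^{-r}\,dr=2 .
$$
By rotation covariance, for large $Z$ every unit vector $\phi_-$ therefore admits a unit vector $\phi_+$ with $|\langle\phi_+,\mathsf w\phi_-\rangle|\ge cZ^3$. $\Box$

### 6.2 Proof of Theorem 2.5

Fix $Z,\sigma_0,\kappa_0$ as in the lemma. Rescaling all momenta by $\alpha$ turns $\alpha^{-2}H(\alpha P)$ into
$$
\mathsf H(P)=\sum_j\frac{\hat\Pi_j(P)^*\hat\Pi_j(P)}{2m_j}+V_0+\alpha^{-1}H_{\rm f},
$$
with cutoffs $\sigma_0,\kappa_0$. We have
$$
\mathsf H(P)=\mathsf H(0)+\frac{P\cdot\mathsf V}M+\frac{P^2}{2M},\qquad \mathsf V=\sum_j\Pi_j(0)=-P_{\rm f}-e\sum_jz_jA_j. \tag{6.2}
$$

Let $\mathsf H^\circ(P)$ be the restriction to states without photons of momentum below $\sigma_0$, and let $\mathsf E^\circ(P)$ be its lowest energy. It is bounded below uniformly in $P$ and $\alpha$, and $\|\Pi_j\psi\|$ is bounded on normalized states of bounded energy. Hence (6.2) gives $\mathsf E^\circ(k)\ge\mathsf E^\circ(0)-C|k|$. The omitted photons are free, and they need energy at least $|k|/\alpha$ to carry momentum $k$. For small $\alpha$ it follows that
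$$
\inf\operatorname{spec}\mathsf H(0)=\mathsf E^\circ(0),\qquad\inf\operatorname{spec}\mathsf H(P)\le\mathsf E^\circ(P).
$$
By (6.2) and rotation invariance, it suffices to find a ground state of $\mathsf H^\circ(0)$ in which $\mathsf V$ has nonzero mean. By polarization, a nonzero matrix element between two ground states is enough.

The operator $\mathsf H^\circ(0)$ is a relatively bounded perturbation, of size $O(e)$, of
$$
h_0+\frac{P_{\rm f}^2}{2M}+\alpha^{-1}H_{\rm f}.
$$
The eight lowest states of the latter are separated from the remaining spectrum by a gap independent of $\alpha$. Parity is conserved. So for small $\alpha$ there are two even and six odd low eigenvalues, counted with multiplicity. They depend continuously on $\theta$, as is evident in the representation of [16], where $1/m_0$ enters linearly. The two even ones coincide by Kramers degeneracy.

By (6.1) there is a $\theta_\alpha$ at which the even eigenvalue equals the lowest odd one. We take this nuclear mass. Let $\psi_-$ be a normalized odd ground state.

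Suppose that, along a sequence $\alpha\to0$, we had $\langle\psi_+,\mathsf V\psi_-\rangle=0$ for all even ground states $\psi_+$. Along a subsequence, $\theta_\alpha$ converges to a point with $\mathcal E_+=\mathcal E_-$, and $\psi_-\to\phi_-\otimes\Omega$. Choose $\phi_+$ by Lemma 6.1, and choose even ground states $\psi_+\to\phi_+\otimes\Omega$. By regular perturbation theory, also $\Pi_j\psi_\pm\to q_j\phi_\pm\otimes\Omega$. The pull-through formula gives
$$
a(k)\psi_\pm=e\big(\mathsf H^\circ(-k)-\mathsf E^\circ(0)+|k|/\alpha\big)^{-1}\big(\mathsf j(k)\phi_\pm\otimes\Omega+o(1)\big),
$$
and $a(k)\psi_\pm=0$ for $|k|>\kappa_0$. The resolvent divided by $\alpha$ is uniformly bounded and converges strongly to $(H_{\rm f}+|k|)^{-1}$. By dominated convergence,
$$
a(k)\psi_\pm=e\alpha\big(|k|^{-1}\mathsf j(k)\phi_\pm\otimes\Omega+o(1)\big)\qquad\text{in }L^2(dk).
$$
Consequently $\langle\psi_+,P_{\rm f}\psi_-\rangle=O(\alpha^3)$ and
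$$
\langle\psi_+,\mathsf V\psi_-\rangle=-\alpha^2\big(\langle\phi_+,\mathsf w\phi_-\rangle+o(1)\big)\ne0 .
$$
This contradiction proves the theorem. $\Box$

The magnetic moments of the electrons play no role here. The proof is unchanged if the Zeeman terms are deleted, so the effect is due to the Pauli principle.
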